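# Document Listing on Edited Collections in Optimal Space or Optimal Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider $D$ documents of total length $N$, obtained from a text of length $n$ over an alphabet of size $\sigma$ by $s$ single-character edits. Navarro gave an index of $O((n\log\sigma+s\log^2N)\log D)$ bits that lists the $\mathit{ndoc}$ documents containing a pattern of length $m$ in time $O(m\log^{1+\epsilon}N\cdot\mathit{ndoc})$. He asked whether the factor $\log D$ can be removed, and whether the time can be made $\tilde O(m+\mathit{ndoc})$.

We answer both questions with one index. It has query time $\tilde O(m+\mathit{ndoc})$ and uses only $O(n\log\sigma+s\log N)$ bits, which is proportional to the size of the base text and the list of edits. A second index has optimal query time $O(m+\mathit{ndoc})$ and also improves on Navarro's space bound.

## 1. Introduction

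Let $T_1,\dots,T_D$ be strings over $[1,\sigma]$. Put $n=|T_1|$ and $N=\sum_d(|T_d|+1)$, and let $s\ge1$ be the sum of the edit distances between consecutive documents. Given a nonempty pattern $P$ of length $m$, *document listing* asks for the $\mathit{ndoc}$ indices $d$ such that $P$ occurs in $T_d$.

This includes the model of [17], where an edit applies to a range or a subtree of versions. Such an edit is applied once and undone once, so $s$ at most doubles [17, §5.1].

We use a RAM with $\Theta(\log N)$-bit words and assume $2\le\sigma=O(n+s)$, since at most $n+s$ symbols occur. The notation $\tilde O$ hides a factor $\log^cN$ for an absolute constant $c$.

### Previous results

Muthukrishnan [16] obtained optimal time with $O(N\log N)$ bits, and Sadakane [18] reduced the space to about the statistical entropy. Neither bound benefits from repetitiveness.

Claude and Munro [6], Gagie et al. [10], and Cobas and Navarro [7] designed indexes for repetitive collections. The last of these has query time $O(m+\mathit{ndoc}\log N)$. The sizes of these indexes depend on how well certain auxiliary lists or arrays compress. None of them combines a worst-case $\tilde O(n+s)$ space bound with an output-sensitive time bound.

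For histories of edits, Gawrychowski et al. [11] report occurrences rather than documents, and Bille and Gørtz [2] support random access in $O(n+s)$ words.

To my knowledge, Navarro's theorem [17] remains the best worst-case result for document listing in this model.

### New results

| Index | Space in bits | Query time |
|---|---|---|
| Navarro [17] | $O((n\log\sigma+s\log^2N)\log D)$ | $O(m\log N+m\log^{1+\epsilon}N\cdot\mathit{ndoc})$ |
| Theorem 1 | $O(n\log\sigma+s\log N)$ | $\tilde O(m+\mathit{ndoc})$ |
| Theorem 2 | $O(n\log\sigma+s\log^2N+s\log^{7/4+\epsilon}N\log D)$ | $O(m+\mathit{ndoc})$ |

**Theorem 1.** There is an index of $O(n\log\sigma+s\log N)$ bits that lists the documents containing $P$, together with the number of occurrences of $P$ in each, in time $\tilde O(m+\mathit{ndoc})$.

**Theorem 2.** For every constant $\epsilon>0$, there is an index of $O(n\log\sigma+s\log^2N+s\log^{7/4+\epsilon}N\log D)$ bits that lists the documents containing $P$ in time $O(m+\mathit{ndoc})$.

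All bounds are worst-case. Queries are deterministic and always correct; randomness is used only to show that suitable orders and hash functions exist. I do not optimize construction time or the exponent hidden in Theorem 1.

The space in Theorem 1 is optimal in the worst case when $N=n^{O(1)}$. Choose $T_1$ arbitrarily and form $s$ further documents by one substitution each. This gives at least $\sigma^nn^s$ collections. An index determines its collection, because $T_d$ is the longest pattern for which $d$ is reported. Hence $n\log\sigma+s\log n$ bits are necessary.

Theorem 2 is asymptotically no worse than [17] for any values of the parameters. It saves a factor $\Omega(\min\{\log D,\log^{1/4-\epsilon}N\})$ in space. Whether optimal space and optimal time can be attained together remains open.

### Overview of Theorem 1

We compute how the number of occurrences of $P$ changes from each document to the next. An edit can meet $P$ at $m$ different offsets, and treating the offsets separately costs $m\cdot\mathit{ndoc}$.

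Locally consistent cuts reduce the number of offsets, as in [5, 11]. However, they require a new sorted order of the edits at every length scale, which normally costs a word per edit per scale. We obtain each order from the previous one by splitting and merging, and show that the encoding costs telescope to $O(\log N)$ bits per edit over all scales.

## 2. Tools

We first merge identical consecutive documents, keeping their ranges of identifiers in $O(s)$ words. Afterwards $2\le D\le s+1$ and $N=O((n+s)^2)$, so lookup tables of $O(N^{1/3})$ bits are affordable. Let $\Lambda=\lceil\log_2N\rceil$.

We write $X[..a)$ for the prefix of length $a$, $X[a..)$ for the rest of $X$, and $\mathrm{suf}_z(X)$ for the suffix of length $z$. We write $X\preceq X'$ if $X$ is a prefix of $X'$. The bracket $[\mathcal C]$ is 1 if condition $\mathcal C$ holds and 0 otherwise.

A *$\tau$-mer* is a substring of length $\tau$. A string is *$\tau$-periodic* if it has a period at most $\tau/3$. If $X$ has smallest period $p$, its *root* is the lexicographically least rotation of $X[..p)$. We use a standard consequence of the Fine–Wilf theorem.

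**Overlap fact.** If two fragments with smallest periods $p$ and $p'$ overlap in at least $p+p'$ symbols, then $p=p'$, their roots agree, and their union has period $p$. In particular, if $X$ has smallest period $p$, so does each of its substrings of length at least $2p$.

We also use the following known results.

- **(T1)** A bitvector of length $M$ supports rank and select in $O(M)$ bits and constant time. With $O(M)$ extra bits, the $k$ distinct values in a range of an array of length $M$ can be listed using $O(1+k)$ accesses to the array and $\tilde O(1+k)$ further time [9, 16, 18].
- **(T2)** A set of $M$ points can be stored in $O(M)$ words so that the points in a rectangle can be counted in $O(\Lambda)$ time and reported in $O(\Lambda)$ time each [4].
- **(T3)** A text of length $n$ has an index of $O(n\log\sigma)$ bits that counts pattern occurrences in $O(m)$ time [1].
- **(T4)** Ordered objects with probabilities $q_1,q_2,\dots$ have an order-preserving prefix-free binary code with lengths at most $\log(1/q_i)+2$ [12].
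- **(T5)** For any $N^{O(1)}$ strings of length $N^{O(1)}$, some Karp–Rabin fingerprint function [13] with $O(\Lambda)$-bit values has no collisions among them.
- **(T6)** A set of $M$ colored points in $[U]^2$ can be stored in $O(M\log^{3/4+\epsilon}M)$ words so that the $k$ distinct colors in a rectangle are reported in $O(\log\log U+k)$ time [3]. This is used only for Theorem 2.

### 2.1 Comparing the pattern with a document

Replace each substitution by a deletion and an insertion, and apply the edits one at a time. This gives $O(s)$ *versions*, which start with $T_1$ and include all the documents.

By keeping deleted symbols in place as inactive, we obtain a linear order of all symbols ever present. Each symbol that is ever inserted or deleted forms a *piece*. Each maximal stretch of the other symbols forms a *permanent piece*, which is a fragment of $T_1$. There are $O(s)$ pieces. Every version is the concatenation of its active pieces, and every edit switches one piece on or off.

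**Lemma 3.** In $O(n\log\sigma+s\Lambda)$ bits we can access any symbol of any document in $\tilde O(1)$ time. After $\tilde O(m)$ preprocessing, we can also compute in $\tilde O(1)$ time the longest common prefix or suffix of a substring of $P$ and a substring of a document. These comparisons are correct whenever $P$ occurs in some document.

*Proof.* Store $T_1$ in packed form, together with the fingerprints of its prefixes whose lengths are multiples of $\Lambda$. This gives the fingerprint of any fragment of $T_1$ in $\tilde O(1)$ time.

Store the insertions and the deletions as two sets of points (time, piece) using (T2), and store the prefix sums of the initial active lengths. We can then compute the active length of any interval of pieces at any time. Binary search gives random access.

Build a balanced binary tree over the pieces. At each time, a node represents the concatenation of its active pieces. Store the fingerprint of this string at time 0 and after every $\Lambda$-th edit affecting the node. Each edit affects $O(\Lambda)$ nodes, so there are $O(s)$ such snapshots.

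Suppose we must test whether a substring $Q$ of $P$ equals the string of a node at a given time. First compare lengths. Then use (T2) to find the fewer than $\Lambda$ edits since the node's preceding snapshot, and their positions. Undo these edits *on $Q$*, in reverse order, and reject if a removed symbol differs from the symbol that was inserted.

Equality holds exactly when there is no rejection and the resulting string equals the snapshot. The resulting string consists of $O(\Lambda)$ single symbols and substrings of $P$. Its fingerprint is therefore computable in $\tilde O(1)$ time from the prefix fingerprints of $P$.

A document substring consists of $O(\Lambda)$ node strings and at most two fragments of $T_1$. So we can test equality with it, and binary search gives common prefixes and suffixes. If $P$ occurs in a document, all compared strings belong to a fixed set of size $N^{O(1)}$. Apply (T5) to this set. ∎

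### 2.2 Landmarks

The next lemma uses the synchronizing-set construction of Kempa and Kociumaka [15].

**Lemma 4.** For every $\tau\le N$ divisible by 3, there is a set of strings of length $2\tau$, called *$\tau$-landmarks*, such that:

1. No landmark is $\tau$-periodic.
2. Every string of length $3\tau$ that is not $\tau$-periodic contains a landmark.
3. Among any $\tau$ consecutive positions of a document, only $O(\Lambda)$ start a landmark.

*Proof.* Order the strings of length $\tau$ uniformly at random. Call a $\tau$-mer *good* if it is not $\tau$-periodic. A string of length $2\tau$ is a landmark if it has a good $\tau$-mer and its smallest good $\tau$-mer is its prefix or its suffix. Property 1 is immediate.

If a string of length $3\tau$ has no good $\tau$-mer, the overlap fact shows that it is $\tau$-periodic. Otherwise, let its smallest good $\tau$-mer start at offset $j\in[0,2\tau]$. A landmark starts at $j$ if $j\le\tau$, and at $j-\tau$ otherwise. This proves property 2.

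Good $\tau$-mers that start within $\tau/3$ consecutive positions are distinct. If one of them makes a landmark as its prefix, it is a right-to-left minimum among them. If it makes a landmark as its suffix, it is a left-to-right minimum. The number $Z$ of minima of either kind in a random permutation of $q$ elements satisfies $\mathbb E[2^Z]=q+1$. Markov's inequality and a union bound over $O(N)$ windows give property 3 for some order. ∎

### 2.3 Implicit tables

A *table* is a set of records. Each record has an identifier, a document number, $O(1)$ integer weights of $O(\Lambda)$ bits, and a *string*. The string is a suffix of some document, specified by its position.

A table has two orders: by (string, identifier), and by (document number, string, identifier). It is *accessible* if the record at any position in either order can be computed in $\tilde O(1)$ time. The records need not be stored.

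**Lemma 5.** Give each record $x$ of a table a codeword $c(x)$ from a prefix-free binary code with lengths $O(\Lambda)$. Records may share codewords. There is a structure of $O(\Lambda^2+\sum_x(1+|c(x)|))$ bits supporting the following operations.

**(a)** In either order, convert a position into the pair (codeword, rank among records with that codeword), and back, in $\tilde O(1)$ time.

**(b)** Suppose the table is accessible and $P$ occurs in some document. Given a lexicographic interval of codewords and a possibly empty substring $Q$ of $P$, *select* the records whose codeword lies in the interval and whose string starts with $Q$. Report their $k$ distinct document numbers, with the total selected weights for each, in $\tilde O(1+k)$ time.

*Proof.* We use a levelwise wavelet tree for each order. Let $\mathcal L_t$ list the records with $|c(x)|\ge t$, stably sorted by the first $t$ bits of their codewords. The lists have total length $\sum_x(1+|c(x)|)$.

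Records with the same $(t+1)$-st bit have the same relative order in $\mathcal L_t$ and $\mathcal L_{t+1}$. Mark them by bitvectors in both lists. Rank and select then translate positions between consecutive lists. They also locate the interval of records with a given codeword prefix. This proves (a).

Part (a)'s translations give access to every $\mathcal L_t$. On the lists for the first order, store the distinct-value structure (T1) for the document numbers. On the lists for the second order, store prefix sums of the weights at every $\Lambda$-th position. Both cost $O(1)$ bits per element.

An interval of codewords is a disjoint union of $O(\Lambda)$ sets, each defined by a codeword prefix. For each prefix, binary search with Lemma 3 finds the selected records in the first order, and (T1) lists their documents. For each listed document, binary search finds its selected records in the second order. Their weights are summed from two samples and $O(\Lambda)$ individual records. ∎

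## 3. Proof of Theorem 1

### 3.1 Differences of frequencies

Let $f_d$ be the number of occurrences of $P$ in $T_d$. We obtain $f_1$ from (T3). For $d\ge2$, an optimal alignment gives factorizations
$$T_{d-1}=L_1\alpha_1\cdots L_t\alpha_tL_{t+1},\qquad T_d=L_1\beta_1\cdots L_t\beta_tL_{t+1},$$
where edit $e$ replaces $\alpha_e$ by $\beta_e$, and both have length at most 1.

Each edit $e$ has a *left string* $L_e$ and two *items*, $e^-$ and $e^+$. They have signs $-1$ and $+1$, and both have document number $d$. Their *right strings* $R_{e^-}$ and $R_{e^+}$ are the entire suffixes following $L_e$ in $T_{d-1}$ and $T_d$, respectively. For $1\le z\le|L_e|$, define
$$\delta(e,z)=[P\preceq\mathrm{suf}_z(L_e)R_{e^+}]-[P\preceq\mathrm{suf}_z(L_e)R_{e^-}].$$

Classify occurrences by their starting position. Those starting in the last factor $L_{t+1}$ cancel, so
$$f_d-f_{d-1}=\sum_e\Big(|\beta_e|\,[P\preceq R_{e^+}]-|\alpha_e|\,[P\preceq R_{e^-}]+\sum_{z=1}^{|L_e|}\delta(e,z)\Big).\tag{1}$$
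Moreover,
$$\delta(e,z)\ne0\quad\Longrightarrow\quad z<m\ \text{ and }\ \mathrm{suf}_z(L_e)=P[..z).\tag{2}$$

**Testing whether $P$ occurs.** If $f_1>0$, it does. Otherwise, by (1) and (2), it occurs exactly when, for some $0\le z<m$, some item has a left string ending with $P[..z)$ and a right string starting with $P[z..)$.

As in [14], store the items sorted by reversed left string and by right string, and store the resulting grid using (T2). For each $z$, binary searches and one rectangle query look for a suitable item. Verify the first proposed occurrence symbol by symbol.

If $P$ occurs, Lemma 3 makes no errors, so an occurrence is proposed and verified. If no occurrence is proposed, or verification fails, return the empty answer. This takes $\tilde O(m)$ time. **From now on, $P$ occurs in some document**, so all comparisons are correct.

Call $d\ge2$ *relevant* if $P$ occurs in $T_{d-1}$ or $T_d$. At most $2\,\mathit{ndoc}$ indices are relevant. We will evaluate (1) by generating contributions for relevant indices only. Sorting the contributions and taking prefix sums from $f_1$ then gives every positive $f_d$ within the claimed time.

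The first two terms of (1) need one query of Lemma 5(b), on the explicitly stored table of all items with their right strings. It remains to sum the terms $\delta(e,z)$.

### 3.2 Blocks

Sort the $s$ edits by reversed left string. Cut them into *blocks* of $K=\Lambda^3$ consecutive edits, leaving fewer than $K$ edits over. There are $b\le s/K$ blocks. For each block, let $W$ be the longest common suffix of its left strings.

A pair $(e,z)$ is *shared* if $e$ belongs to a block with $z\le|W|$. Otherwise it is *private*.

For fixed $z<m$, the edits whose left strings end with $P[..z)$ form an interval. Every block inside this interval has $|W|\ge z$. By (2), the nonzero private terms therefore come from two boundary blocks and the leftover edits. We evaluate these $O(K)$ terms individually, for a total of $\tilde O(m)$ time.

The rest of the proof handles shared pairs. We can afford $O(\Lambda^3)$ words per block, but only $O(\Lambda)$ bits per item.

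### 3.3 Stations and classes

Let $B=9\Lambda$, $\tau_i=B^i$, and $h=\lceil\log_BN\rceil$. Note that $h\log B=O(\Lambda)$.

For each block we mark some positions of $W$, called *stations*. A station at *depth* $g$ has *stem* $\mathrm{suf}_g(W)$. Consider the levels $i\ge1$ with $3\tau_i\le|W|$. Level $i$ is *periodic* if $\mathrm{suf}_{3\tau_i}(W)$ is $\tau_i$-periodic. There are four types of station.

- The **initial station** has level 0 and depth 0.
- Each nonperiodic level $i$ has one **landmark station**. Its depth lies in $[2\tau_i,3\tau_i]$, and its stem starts with a $\tau_i$-landmark. Lemma 4 guarantees that such a depth exists.
- Let $[i,j]$ be a maximal interval of periodic levels with the same smallest period $p$, and let $A$ be their root. The interval has a **run station** of level $i$, at the depth $g\in[2\tau_i,2\tau_i+p)$ where a copy of $A$ starts.
- The same interval has an **exit station** of level $j$ at depth $g+kp$, where $k$ is largest such that $A^k\mathrm{suf}_g(W)$ is a suffix of $W$.

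The stems of run and exit stations are prefixes of $A^\infty$. Also $k\ge1$ and $g+kp>3\tau_j-p\ge2\tau_j$.

Order the stations by level, placing each run station just before its exit. Depths strictly increase in this order. After an initial or landmark station, this follows from $3\tau_i<2\tau_{i+1}$. After a run station, it follows from $k\ge1$.

Now consider an exit station of level $j$. Its stem is $\tau_{j+1}$-periodic and contains no $\tau_{j+1}$-landmark, so a following landmark station is deeper. A following run station has a different period. In that case the overlap fact bounds the exit depth by $2\tau_{j+1}/3$, so the run station is deeper too.

The *label* of a station is the part of $W$ between it and the next station. Thus
$$\text{next stem}=\text{label}\cdot\text{stem}.$$
The last label extends to the left end of $W$. The definitions give three properties:

- A run station has label $A^k$.
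- An exit label does not end with $A$.
- For a non-run station of level $i$, depth plus label length is at most $3\tau_{i+1}$.

For an interval $[i,j]$ as above, we have $p>\tau_{i-1}/3$. This is trivial for $i=1$. For $i>1$, a smaller period would put level $i-1$ in the interval. Hence
$$g/p\le9B,\qquad k\le9B^{j-i+2}.$$
The level intervals of a block are disjoint, so
$$\sum_{\text{run stations of a block}}\log(k+1)=O(h\log B)=O(\Lambda).\tag{3}$$

We partition the stations of all blocks into *classes*:

- All initial stations form one class.
- Run and exit stations are grouped by type, level, and root.
- For each level, form the trie of the landmark stems and decompose it into heavy paths, weighting subtrees by their number of stations. Stations whose stems end on the same heavy path form a class. The trie is not stored.

A block has at most one station in each class. All stems in a class are prefixes of its longest stem. We call the shortest stem of a class its *key*.

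A pair $(Y,a)$, with $Y$ a class and $1\le a\le|X|$, *fits* a string $X$ if $X[..a)$ is a suffix of some label in $Y$ and the key of $Y$ is a prefix of $X[a..)$. For a run class with root $A$, we also require $a\le|A|$.

**Lemma 6.** Only $O(\Lambda^2)$ classes have keys that are prefixes of a given string. If $X$ is a substring of a document, only $O(\Lambda^4)$ pairs fit $X$.

*Proof.* Fix a level $i$. A path from the trie root meets $O(\Lambda)$ heavy paths. The root $A$ of a run or exit class is determined by the first $2\tau_i$ symbols of its key. Summing over levels proves the first claim.

For the second claim, non-run classes of level $i$ require $a\le3B\tau_i$. We count by type.

*Initial class.* It gives $O(B)$ pairs.

*Landmark classes.* A landmark starts at offset $a$ of $X$. Lemma 4 leaves $O(B\Lambda)$ offsets, each with $O(\Lambda)$ classes.

*Exit classes.* Suppose offsets $a<a'\le a+\tau_i$ both fit. The windows of length $2\tau_i$ starting there overlap in at least $\tau_i$ symbols. By the overlap fact, they have the same root $A$ and their union has period $|A|$. Both start with the primitive string $A$, so $a'-a$ is a multiple of $|A|$. Then $X[..a')$ ends with $A$, which is impossible for a suffix of an exit label. So there are $O(B)$ pairs.

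*Run classes.* The prefix $X[..2\tau_i)$ has root $A$. It determines both $A$ and $a\in[1,|A|]$, so there is at most one pair.

Each level thus contributes $O(\Lambda^3)$ pairs. ∎

### 3.4 Storing all class tables in $O(s\Lambda)$ bits

The table of a class has one record for each of its stations and each item $x$ of that station's block. The record has identifier $x$, the document number of $x$, the sign of $x$ as its weight, and the string $\text{stem}\cdot R_x$. Each station contributes $2K$ records. Only the table of the initial class is stored explicitly.

A *bundle* is a maximal set of stations in one class that have the same label and whose next stations lie in the same class. Last stations are bundled separately, by class and label. The bundles *leaving* a class partition it. The bundles *entering* a non-initial class also induce a partition of it. Below, $|Y|$ and $|E|$ count stations.

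Using (T4), give each class $Y$ two codes:

- The *out-code* encodes its leaving bundles, ordered by reversed label.
- The *in-code* encodes its entering bundles, if $Y$ is not initial.

In either code, a bundle $E$ gets at most $\log(|Y|/|E|)+2$ bits. Records inherit the codewords of their stations. We store the structure of Lemma 5 for both codes.

**Lemma 7.** The total codeword length, summed over all records, is $O(s\Lambda)$.

*Proof.* It suffices to bound the sum over stations by $O(b\Lambda)$. There are $O(bh)$ stations. Apart from two bits per station, the in-codes cost at most
$$H=\sum_Y\ \sum_{E\text{ entering }Y}|E|\log\frac{|Y|}{|E|}.$$

First let $Y$ be a landmark or run class, with longest stem $X$. An entering bundle comes from a non-run class $Y'$. If its label has length $a$, then that label equals $X[..a)$, and $(Y',a)$ fits $X$. This pair determines the bundle. By Lemma 6, there are $O(\Lambda^4)$ entering bundles. So $Y$ contributes $O(|Y|\log\Lambda)$ to $H$.

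Next let $Y$ be an exit class. An entering bundle is determined by the level of its run class and its exponent $k$. The numbers $1/(hk(k+1))$ sum to at most 1 over these bundles. By Gibbs' inequality, $Y$ contributes at most $\sum_E|E|\log(hk_E(k_E+1))$.

Together with (3), these bounds give
$$H=O(bh\log\Lambda+b\Lambda)=O(b\Lambda).$$

For the out-codes, let a block pass through classes $Y_0,\dots,Y_t$ and leaving bundles $E_0,\dots,E_t$. Then
$$\sum_{q=0}^{t}\log\frac{|Y_q|}{|E_q|}=\log\frac{|Y_0|}{|E_t|}+\sum_{q=0}^{t-1}\log\frac{|Y_{q+1}|}{|E_q|}.$$
Summed over all blocks, the right side is at most $b\log b+H=O(b\Lambda)$. ∎

Every station, bundle, and class stores $O(1)$ words: its pointers, codewords, and the locations of its strings. We also sort the keys. With each key we store the list of classes whose keys are prefixes of it. By Lemma 6, all this takes $O(bh\Lambda^2)=O(s)$ words. The same bound covers the additive overheads in Lemma 5.

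**Every class table is accessible.** From one station to the next, all records of a bundle have the same label prepended to their strings. This preserves their relative order in both table orders.

Given a position, the in-code therefore yields an entering bundle and a rank within it. The preceding class's out-code converts that rank into a position in the preceding table. After $O(h)$ steps we reach the initial table and read the item. Its block supplies the station, and hence the whole record.

### 3.5 Querying one class

Every shared pair $(e,z)$ has a unique station in the block of $e$ whose depth $g$ satisfies
$$g<z\le g+|\text{label}|.$$
Let $Y$ be the class of this station. *Assign* $(e,z)$ to $(Y,a)$, where $a=z-g$. For a run class, reduce $a$ modulo $|A|$ into $[1,|A|]$.

**Lemma 8.** With $O(s\Lambda)$ additional bits, the terms $\delta(e,z)$ assigned to a given $(Y,a)$, with $a<m$, can be summed by document in $\tilde O(1+t)$ time. Here $t$ is the number of document numbers returned. All returned numbers are relevant. Nothing is returned unless $P[..a)$ is a suffix of a label in $Y$.

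*Proof.* Put $Q=P[a..)$.

**Non-run classes.** The bundles whose labels end with $P[..a)$ form an interval of the out-code, which we find by binary search. Apply Lemma 5(b) to this interval and $Q$. The selected signs add up to the required sums. Each selected record exhibits an occurrence of $P$, so its document number is relevant.

**Run classes.** Let $A$ be the root and $p=|A|$. Return nothing unless $P[..a)$ is a suffix of $A$.

Write a record's string as $A^rS$ with $r$ maximal, and let its station have label $A^k$. Define
$$F(u)=\#\{j:0\le j<u,\ Q\preceq A^jS\}.$$
The record's starting positions assigned to $(Y,a)$ spell the strings $P[..a)A^jS$ for $r\le j<r+k$. Its contribution is therefore its sign times $F(r+k)-F(r)$.

Write $Q=A^\rho Q'$ with $\rho$ maximal. Neither $S$ nor $Q'$ starts with $A$. Hence there is no match for $j<\rho$. For $j=\rho$, a match means $Q'\preceq S$. For $j>\rho$, it means $Q'\preceq A$. Thus
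$$F(u)=[u>\rho]\,[Q'\preceq S]+[Q'\preceq A]\max\{0,u-\rho-1\}.\tag{4}$$

Form a second table for the class by replacing each string $A^rS$ with $S$. Encode positive integers $u$ by an order-preserving prefix-free code with lengths $O(\log(u+1))$.

Records with equal $r$ have the same relative orders in the two tables. Applying Lemma 5(a) to both tables, with codeword $r$, makes the second table accessible and also recovers $r$.

On the second table, store Lemma 5 once with codeword $u=r$ and once with codeword $u=r+k$. Use the weights $\mathrm{sign}$ and $\mathrm{sign}\cdot u$. The first term of (4) is a query with $u>\rho$ and string $Q'$. If $Q'\preceq A$, the second term is a query with $u>\rho+1$ and the empty string.

Every selected record has $Q\preceq A^jS$ for some $j<r+k$. The document containing its string ends with $A^{r+k}S$, so it contains $AQ$ and hence $P$. Thus only relevant numbers are returned.

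**Space.** By (3), it remains to show that $\sum\log(r+1)=O(\Lambda)$ over the run stations of a fixed item $x$.

These stations have distinct periods. Indeed, if two periodic levels have the same smallest period, so does every level between them.

For each such station, let $\lambda$ be the length of the longest prefix of $R_x$ that continues the period of the stem. Then
$$r\le(g+\lambda)/p\le9B+\lambda/p.$$
Stations with $\lambda<2p$ contribute $O(h\log B)$ in total.

Order the other stations by period, $p_1<p_2<\cdots$. The prefix $R_x[..\lambda_q)$ has smallest period $p_q$. By the overlap fact,
$$\min(\lambda_q,\lambda_{q+1})<p_q+p_{q+1}<2p_{q+1}\le\lambda_{q+1}.$$
So $\lambda_q<2p_{q+1}$, which gives $\prod_q(\lambda_q/p_q)\le2^hN$. These stations contribute $O(h\log B+\Lambda)=O(\Lambda)$. ∎

### 3.6 Completing the query

For every $1\le a<m$, find all classes whose keys are prefixes of $P[a..)$. To do so, binary search for the largest key not exceeding $P[a..)$. Every desired key is a prefix of that key, so it suffices to test its stored list. This produces $O(m\Lambda^2)$ pairs $(Y,a)$. Apply Lemma 8 to each.

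No nonzero shared term is missed. By (2), such a term has $z<m$ and $P[..z)=\mathrm{suf}_z(W)$. If it is assigned to $(Y,a)$, then $P[a..)$ starts with the station's stem, possibly preceded by copies of $A$ in the case of a run class. A run stem is a prefix of $A^\infty$, so in both cases the key of $Y$ is a prefix of $P[a..)$. No term is counted twice, because its assignment is unique.

Only pairs that fit $P$ return anything. Since $P$ is a substring of a document, Lemma 6 bounds their number by $O(\Lambda^4)$. Each returns at most $2\,\mathit{ndoc}$ document numbers. The total time is $\tilde O(m+\mathit{ndoc})$, and all structures together use $O(n\log\sigma+s\Lambda)$ bits. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

This index stores intervals of documents and cuts the pattern only once. We use the versions and pieces of §2.1. All dictionaries and trie branches use static perfect hashing.

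Let $T^*$ be the concatenation of the permanent pieces, with separators between them. It has length at most $2n$. Index it with (T3). If $P$ occurs in $T^*$, report all documents. From now on, assume that it does not.

A *presence interval* of an object is a maximal interval of versions containing it. When storing such an interval, we restrict it to the actual documents and discard it if it becomes empty.

### 4.1 Short patterns

Let $m_0=\lceil\sqrt\Lambda\rceil+6$, and consider the strings shorter than $m_0$ that do not occur in $T^*$.

Each presence interval of such a string begins with one of two kinds of occurrence: an occurrence in $T_1$ near a piece boundary, or an occurrence newly created by an edit. These occurrences have $O(sm_0)$ starting positions in total, and fewer than $m_0$ possible lengths.

The trie of these strings and all their presence intervals therefore occupy $O(sm_0^2)=O(s\Lambda)$ words. The intervals of one string are disjoint, so a query with $m<m_0$ takes $O(m+\mathit{ndoc})$ time.

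### 4.2 One rectangle per long pattern

For $m\ge m_0$, choose $\tau=3\cdot2^j$ with $2\tau\le m<4\tau$. We build a structure for each of these $O(\Lambda)$ scales.

A *$\tau$-run* is a $\tau$-periodic fragment of length at least $\tau$ that cannot be extended with the same smallest period. Order the strings of length $\tau$ at random. A position $x$ of a version is an *anchor* if either of the following holds.

1. Some interval of $\tau/3$ starting positions begins or ends at $x$, none of its $\tau$-mers is $\tau$-periodic, and the $\tau$-mer at $x$ is the smallest of them.
2. Position $x$ is a boundary of a $\tau$-run, or the start of one of the first two occurrences of that run's root within the run.

The $\tau$-mers in condition 1 are distinct, so the condition holds with probability at most $6/\tau$. Distinct $\tau$-runs overlap in fewer than $2\tau/3$ symbols. A window of length $O(\tau)$ therefore contains $O(1)$ anchors in expectation.

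The *context* of a position is the pair consisting of the $4\tau$ symbols before it and the $4\tau$ symbols after it, truncated at the ends of the version. The context determines whether the position is an anchor. We keep the anchor contexts whose concatenated string does not occur in $T^*$.

Each presence interval of a kept context starts with an anchor within $O(\tau)$ of an edit, or within $O(\tau)$ of a piece boundary in $T_1$. There are $O(s)$ such intervals in expectation. Fix an order that achieves this bound.

**Lemma 9.** Using $O(s)$ words per scale, we can compute in $O(m)$ time a cut $a$ with the following property. For every $d$, pattern $P$ occurs in $T_d$ exactly when some kept context present in $T_d$ has its left part ending with $P[..a)$ and its right part starting with $P[a..)$.

*Proof.* For any cut, a matching context exhibits an occurrence. For the converse, it suffices that every document containing $P$ has an occurrence whose cut falls on an anchor. That anchor's context contains $P$, so it does not occur in $T^*$ and is kept.

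First find the $\tau$-runs of $P$. Each contains one of the $O(1)$ windows of length $2\tau/3$ that start at multiples of $\tau/3$. Computing the smallest periods of these windows and extending them takes $O(m)$ time. There are three cases.

*$P$ is $\tau$-periodic.* Let $p$ be its smallest period. Cut at the first occurrence of its root, so $a<p$; the root is computable in linear time. Any occurrence of $P$ can be shifted left within its run until it starts fewer than $p$ positions from the run's beginning. The cut is then at one of the first two occurrences of the root.

*$P$ has a $\tau$-run but is not $\tau$-periodic.* Cut at a run boundary strictly inside $P$. This is a run boundary in every occurrence of $P$.

*$P$ has no $\tau$-run.* None of its at least $\tau+1$ $\tau$-mers is $\tau$-periodic. Cut at the start of a smallest one. This position satisfies condition 1 in every occurrence.

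To compute this last cut, store a dictionary from fingerprints to ranks for the $O(s)$ $\tau$-mers that begin the right parts of kept contexts. Use fingerprints that are collision-free on all $\tau$-mers of all versions. Scan $P$ with a rolling fingerprint and take the smallest hit. If $P$ occurs in a document, its smallest $\tau$-mer is in the dictionary and all hits are correct. Otherwise any cut satisfies the lemma. ∎

Create one point for each context and each of its stored intervals. The coordinates are its ranks by reversed left part and by right part. The contexts in Lemma 9 then form a rectangle.

Two Patricia-trie searches find candidate sides of this rectangle in $O(m)$ time. We verify each side against one representative context. For this purpose, store the doubly linked list of active pieces partially persistently [8]. This takes $O(s)$ words and supports each access step in constant worst-case time. Each context stores a version, a pointer into its list, and an offset. Together with the packed text $T_1$, these allow verification in $O(m)$ time.

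All scales together use $O(s\Lambda)$ words so far. It remains to output the union of the document intervals attached to the points in the rectangle.

### 4.3 Large scales: $\tau\ge D\Lambda^2$

Cover each stored interval by two possibly overlapping subintervals whose lengths are powers of two. Treat these subintervals as colors of its point. There are $O(D\Lambda)$ possible colors.

Store the points of each used color with (T2), in $O(s)$ words per scale. Test every color for a point in the rectangle, and form the union of the successful colors with a difference array. This takes $O(D\Lambda^2)=O(m)$ time.

### 4.4 Small scales: $\tau<D\Lambda^2$

Number the documents from 0. Call an interval of documents *basic* if it has length $2^q$ and starts at a multiple of $2^{\lfloor q/2\rfloor}$, for some $q\ge0$. Basic intervals have three properties.

1. **Both halves of a nonsingleton basic interval are basic.** This follows from the definition.

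2. **An interval $I$ contains $O(|I|)$ basic intervals.** Their number is at most $\sum_q|I|/2^{\lfloor q/2\rfloor}$.

3. **Every interval $I$ is a union of $O(\log\Lambda)$ basic intervals.** Singletons are basic. For $|I|\ge2$, choose $q_0$ with $2^{q_0+1}\le|I|<2^{q_0+2}$. A constant number of basic intervals of length $2^{q_0}$ inside $I$ cover all but fewer than $2^{\lfloor q_0/2\rfloor}$ elements at each end. Set $q_{i+1}=\lfloor q_i/2\rfloor$ until reaching 0. At each step, add the leftmost and rightmost basic intervals of length $2^{q_{i+1}}$ inside $I$. They connect to the covered part and leave fewer than $2^{\lfloor q_{i+1}/2\rfloor}$ elements at each end. At exponent 0, nothing remains uncovered.

Using property 3, replace each point by $O(\log\Lambda)$ copies colored with basic intervals. Store the copies using (T6).

Every reported color is contained in the answer. Apply property 2 to the maximal intervals of the answer: only $O(\mathit{ndoc})$ colors are reported. The range query therefore takes
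$$O(\log\log N+\mathit{ndoc})=O(m+\mathit{ndoc})$$
time, since $m\ge\sqrt\Lambda$.

Recursively split the reported intervals into halves, marking visited intervals and never expanding one twice. Output the singletons reached. By properties 1 and 2, this takes $O(\mathit{ndoc})$ time. The marks occupy $O(D)$ bits and are cleared within the same time.

There are $O(\log D+\log\Lambda)$ small scales. Applying (T6) with $\epsilon/2$, their total space is
$$O\big((\log D+\log\Lambda)\cdot s\log\Lambda\cdot\Lambda^{3/4+\epsilon/2}\big)=O(s\Lambda^{3/4+\epsilon}\log D)$$
words. Everything else takes $O(n\log\sigma+s\Lambda^2)$ bits. This proves Theorem 2. ∎
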